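\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Short proofs of two relaxations of Steinberg's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a {\em $(c_1,c_2,c_3)$-coloring} of a graph, each vertex receives a color $i\in\{1,2,3\}$ and has at most $c_i$ neighbors of that color. Hill and Yu proved that planar graphs with no cycle of length $4$ or $5$ have both a $(1,1,0)$-coloring and a $(3,0,0)$-coloring. We give short, self-contained proofs of both statements. For the first, we rank the vertices $v$ of a minimum counterexample $G$ by the least number of monochromatic edges in a coloring of $G-v$, and we discharge along this ranking.
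\end{abstract}

\maketitle

\section{Introduction}

By Gr\"otzsch's theorem~\cite{G59}, a planar graph needs a fourth color only if it contains a triangle. In 1976 Steinberg suggested that triangles do no harm when the next two cycle lengths are absent.

\begin{conjecture}[Steinberg, see \cite{S93}]
A planar graph with no cycle of length $4$ or $5$ is $3$-colorable.
\end{conjecture}

Borodin, Glebov, Raspaud, and Salavatipour~\cite{BGRS05} obtained this conclusion when lengths $6$ and $7$ are excluded as well. The conjecture itself was disproved by Cohen-Addad, Hebdige, Kr\'al', Li, and Salgado~\cite{CHKLS17}.

It becomes true once some monochromatic edges are tolerated. A {\em $(c_1,c_2,c_3)$-coloring} assigns the colors $1,2,3$ to the vertices so that each vertex of color $i$ has at most $c_i$ neighbors of color $i$. Chang, Havet, Montassier, and Raspaud~\cite{CHMR11} found $(2,1,0)$- and $(4,0,0)$-colorings for the graphs in the conjecture. Hill and Yu~\cite{HY12} improved both results as follows.

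\begin{theorem}\label{thm110}
If a planar graph has no cycle of length $4$ or $5$, then it has a $(1,1,0)$-coloring.
\end{theorem}

\begin{theorem}\label{thm300}
If a planar graph has no cycle of length $4$ or $5$, then it has a $(3,0,0)$-coloring.
\end{theorem}

Theorem~\ref{thm110} was also proved by Xu, Miao, and Wang~\cite{XMW14}. Theorem~\ref{thm300} appeared in a paper of Hill, Smith, Wang, Xu, and Yu~\cite{HSWXY13}, and Chen, Wang, Liu, and Xu~\cite{CWLX16} later strengthened it to $(2,0,0)$. As far as we know, the case $(1,0,0)$ is open; see~\cite{JKLW20}.

We give new proofs of the two theorems, using no outside result except Euler's formula. The argument for Theorem~\ref{thm110} in the 2012 version of~\cite{HY12} has sixteen lemmas, six discharging rules, and a bank that carries charge along arbitrarily long chains of triangles. Ours has three short lemmas and two rules, and charge moves only between neighbors. For Theorem~\ref{thm300}, two lemmas and one rule replace seven lemmas and five rules.

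The main tool is the {\em height} of a vertex $v$ in a minimum counterexample $G$ to Theorem~\ref{thm110}: the least number of monochromatic edges in a coloring of $G-v$. A one-step recoloring shows that a vertex of small degree has few neighbors of greater height. So we let every vertex pay its higher neighbors, and only one type of $4$-vertex is left in debt.

Minimizing the number of monochromatic edges goes back to Lov\'asz~\cite{L66}, and the recoloring step is a standard one. Counting along a ranking of the vertices is in the spirit of the work of Kopreski and Yu~\cite{KY17} and of Hendrey and Wood~\cite{HW19} on sparse graphs; we have not seen the height used as the ranking before. The theorem of~\cite{KY17} gives $(1,1,0)$-colorings when the maximum average degree is less than $11/3$, whereas the graphs considered here can have average degree arbitrarily close to $4$. Our initial charges are adapted from~\cite{HY12}. Lemma~\ref{bigneighbor} and the notion of a poor triangle also come from that paper; the new point in Section~\ref{sec300} is the sharper bound of Lemma~\ref{poor}.

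Both proofs are by discharging. Graphs are finite and simple, $d(v)$ is the degree of $v$, and $t(v)$ is the number of triangles containing $v$. Only vertices carry charge, and the initial charge of $v$ is
\[
\mu(v)=2d(v)-6-t(v).
\]

\begin{proposition}\label{basic}
Let $G$ be a counterexample to Theorem~\ref{thm110}, or to Theorem~\ref{thm300}, with as few vertices as possible. Then
\begin{enumerate}[(a)]
\item $G$ is connected and has minimum degree at least $3$;
\item no two triangles share an edge, so $t(v)\le\lfloor d(v)/2\rfloor$ for every $v$;
\item $\sum_{v\in V(G)}\mu(v)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Components can be colored separately, and a vertex of degree at most $2$ can be colored last with a color missing from its neighbors. This gives (a). Two triangles with a common edge contain a $4$-cycle, which gives (b).

For (c), draw $G$ in the plane, and let it have $n$ vertices, $m$ edges, $f$ faces, and $t$ triangles. By (a), a facial walk never traverses an edge twice in succession. Hence a facial walk of length at most $5$ is a cycle, and so a triangle. Also by (a), each triangle bounds at most one face. Thus $2m\ge 6f-3t=6(2-n+m)-3t$, and $\sum_v\mu(v)=4m-6n-3t\le-12$.
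\end{proof}

In each proof we move charge so that every vertex $v$ ends with a charge $\mu^*(v)\ge0$, contrary to (c). By (a) and (b), the only vertices that start with negative charge are the vertices of degree $3$ on triangles, and they start with $-1$.

We write {\em $k$-vertex}, {\em $k^+$-vertex}, and {\em $k^-$-vertex} for a vertex whose degree is $k$, at least $k$, and at most $k$. A colored vertex is {\em properly colored} if no neighbor has its color. A $3$-vertex on a triangle has one neighbor off that triangle, called its {\em pendant neighbor}.

Section~\ref{sec110} proves Theorem~\ref{thm110}, and Section~\ref{sec300} proves Theorem~\ref{thm300}.

\section{$(1,1,0)$-coloring of planar graphs}\label{sec110}

In this section $G$ is a counterexample to Theorem~\ref{thm110} with as few vertices as possible, and a {\em coloring} is a $(1,1,0)$-coloring. The {\em cost} of a coloring is its number of monochromatic edges.

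For each vertex $v$ the graph $G-v$ has a coloring. The {\em height} $h(v)$ is the least cost of a coloring of $G-v$, and a coloring of $G-v$ with this cost is {\em optimal for $v$}. A neighbor $u$ of $v$ is {\em higher} if $h(u)>h(v)$ and {\em lower} if $h(u)<h(v)$. Let $p(v)$ be the number of higher neighbors of $v$.

Given a coloring of $G-v$ and a neighbor $u$ of $v$, to {\em swap $v$ with $u$} is to give $v$ the color of $u$ and then uncolor $u$.

\begin{lemma}\label{swap}
Fix a coloring that is optimal for $v$, and let $N_i$ be the set of neighbors of $v$ with color $i$.
\begin{enumerate}[(i)]
\item Each of $N_1,N_2,N_3$ is nonempty.
\item If $N_i=\{u\}$, then $h(u)\le h(v)$, and the inequality is strict when $i\ne3$.
\item Suppose that $i\ne3$ and $N_i$ consists of two higher neighbors $x$ and $y$. Then $xy\notin E(G)$. If $x$ is properly colored, then $h(x)=h(v)+1$, and swapping $v$ with $x$ gives a coloring that is optimal for $x$.
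\item Every $3$-vertex $x$ adjacent to $v$ is properly colored, and so is every $4$-vertex $z$ that forms a triangle with $v$ and such an $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $N_i$ were empty, giving $v$ color $i$ would color $G$.

(ii) Swapping $v$ with $u$ creates no monochromatic edge, so it gives a coloring of $G-u$ of cost at most $h(v)$. If $i\ne3$, then $u$ was not properly colored, since otherwise giving $v$ color $i$ would color $G$. In this case the swap destroys a monochromatic edge.

(iii) If $xy\in E(G)$, then swapping $v$ with $y$ replaces the monochromatic edge $xy$ by $xv$. The result is a coloring of $G-y$ of cost $h(v)$, although $y$ is higher. So $xy\notin E(G)$.

Now let $x$ be properly colored. Swapping $v$ with $y$ gives a coloring of $G-y$ whose only new monochromatic edge is $xv$. Since $h(y)>h(v)$, this swap destroys no monochromatic edge, so $y$ was properly colored too. Therefore swapping $v$ with $x$ in the original coloring gives a coloring of $G-x$ of cost $h(v)+1$. Since $h(x)\ge h(v)+1$, this coloring is optimal for $x$.

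(iv) The vertex $x$ has only two colored neighbors, so it can be recolored properly. If $z$ is given, we can uncolor both vertices and then properly color $z$ and $x$ in this order, as each has two colored neighbors at its turn. If a recolored vertex had been on a monochromatic edge, the cost would drop.
\end{proof}

\begin{lemma}\label{count}
Let $v$ be a vertex of $G$.
\begin{enumerate}[(i)]
\item We have $p(v)\le 2d(v)-6$. If equality holds, then in every coloring optimal for $v$, each set $N_i$ that contains a higher neighbor consists of exactly two higher neighbors.
\item If $d(v)=3$, then $v$ has at least two lower neighbors.
\item If $d(v)=4$, then $v$ has a lower neighbor, and no two of its higher neighbors are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any coloring optimal for $v$. The three sets $N_i$ are nonempty by Lemma~\ref{swap}(i).

(i) The set $N_i$ contains at most $2|N_i|-2$ higher neighbors. This follows from Lemma~\ref{swap}(ii) when $|N_i|=1$, is trivial when $|N_i|=2$, and holds strictly when $|N_i|\ge3$. Summing over $i$ gives both statements.

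(ii) Here $|N_1|=|N_2|=1$, so Lemma~\ref{swap}(ii) applies to both sets.

(iii) One of $N_1,N_2$ is a singleton, which gives a lower neighbor. If $v$ has two higher neighbors, then equality holds in (i), so they form one of the sets $N_i$. They are nonadjacent by the definition of a coloring if $i=3$, and by Lemma~\ref{swap}(iii) otherwise.
\end{proof}

Call a $4$-vertex $v$ {\em weak} if it lies on two triangles and has two higher neighbors and exactly one lower neighbor. By Lemma~\ref{count}(iii), each of the two triangles contains one of the higher neighbors. So there is a unique way to name the neighbors $u,w,x,y$ such that
\begin{equation}\label{names}
vux \text{ and } vwy \text{ are triangles,}\qquad h(u)<h(v)=h(w)<\min\{h(x),h(y)\}.
\end{equation}
The next lemma finds spare charge near a weak vertex.

\begin{lemma}\label{weak}
Let $v$ be a weak vertex, with neighbors named as in \eqref{names}.
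\begin{enumerate}[(i)]
\item In every coloring optimal for $v$, the vertex $w$ has color $3$, and $\{x,y\}$ is $N_1$ or $N_2$.
\item If $d(y)=3$, then all three neighbors of $y$ are lower than $y$.
\item If $d(x)=3$, then $p(u)\le 2d(u)-7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{count}(i), $\{x,y\}$ is one of the sets $N_i$, so the other two are $\{u\}$ and $\{w\}$. Since $h(w)=h(v)$, Lemma~\ref{swap}(ii) shows that $w$ has color $3$.

(ii) Take a coloring optimal for $v$. By Lemma~\ref{swap}(iv), $y$ is properly colored. By (i) and Lemma~\ref{swap}(iii), swapping $v$ with $y$ gives a coloring optimal for $y$, in which $w$ has color $3$. By Lemma~\ref{swap}(i) and (ii), the other two neighbors of $y$ have colors $1$ and $2$ and are lower than $y$. Finally, $h(w)<h(y)$ by \eqref{names}.

(iii) Suppose not. Then $p(u)=2d(u)-6$ by Lemma~\ref{count}(i). Take a coloring optimal for $u$. Both $v$ and $x$ are higher neighbors of $u$, and both are properly colored by Lemma~\ref{swap}(iv). By the equality case of Lemma~\ref{count}(i), we may apply Lemma~\ref{swap}(iii) at $u$ to either of them whose color is not $3$.

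If $x$ does not have color $3$, we get $h(x)=h(u)+1$, contrary to $h(u)<h(v)<h(x)$. So $x$ has color $3$, and hence $v$ does not. Swapping $u$ with $v$ now gives a coloring optimal for $v$ in which $x$ has color $3$. This contradicts (i).
\end{proof}

\subsection*{Discharging Procedure}
We use two rules.

\begin{enumerate}[(R1)]
\item Every vertex gives $\frac12$ to each higher neighbor.
\item Every weak vertex $v$, with neighbors named as in \eqref{names}, takes $\frac14$ from $y$. It takes another $\frac14$ from $x$ if $d(x)\ge4$, and from $u$ if $d(x)=3$.
\end{enumerate}

Fix a vertex $z$, and write $d=d(z)$ and $p=p(z)$. Call a payment that $z$ makes under (R2) in the role of $x$ or $y$ a {\em refund}. A refund goes to a lower neighbor, along a triangle whose other two vertices are both lower than $z$. Each lower neighbor gives $z$ a charge of $\frac12$ and gets back at most $\frac14$, and $z$ pays nothing to a neighbor of the same height.

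Let $k$ be the number of payments that $z$ makes in the role of $u$. Each has its own triangle $zvx$ with $h(z)<h(v)<h(x)$, and these triangles are edge-disjoint. Together with Lemma~\ref{weak}(iii), this shows that
\begin{equation}\label{kbound}
\text{if } k\ge1, \text{ then } 2k\le p\le 2d-7.
\end{equation}
In particular, $k=0$ when $d\le4$.

\medskip
\textbf{Case 1:} $d=3$. Here $\mu(z)\ge-1$. By Lemma~\ref{count}, $z$ gives nothing and receives at least $1$ under (R1), so we are done unless $z$ makes a refund. It can do so only in the role of $y$, and at most twice, since it lies on at most one triangle. Lemma~\ref{weak}(ii) then gives $\mu^*(z)\ge-1+3\cdot\frac12-2\cdot\frac14=0$.

\medskip
\textbf{Case 2:} $d=4$ and $t(z)=2$. Here $\mu(z)=0$. Suppose first that $z$ makes a refund. Then one of its triangles contains two lower neighbors, and by Lemma~\ref{count}(iii) the other contains at most one higher neighbor. So $\mu^*(z)\ge2\cdot\frac14-\frac12=0$.

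Otherwise $z$ pays nothing under (R2). By Lemma~\ref{count}, it has at most two higher neighbors and at least one lower neighbor. So (R1) leaves it with negative charge only if it is weak. That charge is then $-\frac12$, and (R2) brings it up to $0$.

\medskip
\textbf{Case 3:} $4\le d\le6$, and Case 2 does not apply. Then $t(z)\le d-3$, so $\mu(z)\ge d-3$ and
\[
\mu^*(z)\ge d-3-\frac p2-\frac k4 .
\]
If $k=0$, this is nonnegative by Lemma~\ref{count}(i). If $k\ge1$, then \eqref{kbound} gives $\frac p2\le d-\frac72$ and $k\le2$, so it is again nonnegative.

\medskip
\textbf{Case 4:} $d\ge7$. Since $p\le d$ and $k\le t(z)\le\frac d2$,
\[
\mu^*(z)\ge 2d-6-\frac d2-\frac d2-\frac d8=\frac{7d-48}{8}>0 .
\]

No final charge is negative, contrary to Proposition~\ref{basic}(c). Theorem~\ref{thm110} follows. \qed

\section{$(3,0,0)$-coloring of planar graphs}\label{sec300}

Now $G$ is a counterexample to Theorem~\ref{thm300} with as few vertices as possible, and a {\em coloring} is a $(3,0,0)$-coloring.

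Let $X$ be a nonempty set of $3$-vertices. Call a coloring of $G-X$ {\em lean} if it uses color $1$ as few times as possible. In a lean coloring, every vertex of color $1$ has a neighbor of color $2$ and a neighbor of color $3$, since otherwise it could be recolored. Consequently, however we assign colors to $X$, no $5^-$-vertex of color $1$ in $G$ has more than three neighbors of color $1$. So when we extend a lean coloring, the condition on color $1$ needs checking only at the $6^+$-vertices with a neighbor in $X$.

\begin{lemma}\label{bigneighbor}
Each $3$-vertex is adjacent to a $6^+$-vertex.
\end{lemma}

\begin{proof}
If a $3$-vertex $v$ is not, take a lean coloring of $G-v$ and give $v$ color $1$. This colors $G$, a contradiction.
\end{proof}

Call a triangle $vxy$ {\em poor} if $v$ is a $6^+$-vertex and $x,y$ are $3$-vertices whose pendant neighbors are $5^-$-vertices.

\begin{lemma}\label{poor}
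A $6^+$-vertex $v$ lies on at most $d(v)-6$ poor triangles.
\end{lemma}

\begin{proof}
Suppose that $v$ lies on $k\ge d(v)-5$ poor triangles $vx_1y_1,\dots,vx_ky_k$. Let $X$ be the set of the $2k$ vertices $x_i$ and $y_i$, and take a lean coloring of $G-X$. Note that $v$ is the only $6^+$-vertex with a neighbor in $X$.

If $v$ has color $2$ or $3$, give color $1$ to all of $X$. If $v$ has color $1$, give color $1$ to every $x_i$, and then color the $y_i$ one at a time. Two of the three neighbors of $y_i$ have color $1$, so $y_i$ can be properly colored with $2$ or $3$. Now the $k$ vertices $y_i$, and at least two neighbors of $v$ outside $X$, avoid color $1$. Hence $v$ has at most $d(v)-k-2\le3$ neighbors of color $1$. In both cases we have colored $G$, a contradiction.
\end{proof}

\subsection*{Discharging Procedure}
There is one rule, which is well defined by Lemma~\ref{bigneighbor}.

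\begin{enumerate}
\item[(R)] Every $3$-vertex on a triangle takes $1$ from its pendant neighbor if that neighbor is a $6^+$-vertex, and otherwise from one $6^+$-vertex on its triangle.
\end{enumerate}

Every $3$-vertex ends with charge $0$, and the $4$- and $5$-vertices keep their nonnegative initial charges.

Let $v$ be a $6^+$-vertex. It gives at most $1$ to each of the $d(v)-2t(v)$ neighbors that share no triangle with it. Within each of its $t(v)$ triangles it gives at most $2$, and it gives more than $1$ only if the triangle is poor. By Lemma~\ref{poor}, it gives away at most
\[
\bigl(d(v)-2t(v)\bigr)+t(v)+\bigl(d(v)-6\bigr)=\mu(v).
\]
Again no final charge is negative, contrary to Proposition~\ref{basic}(c). Theorem~\ref{thm300} follows. \qed

\end{document}
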